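# Unsplittable Cost Flows with Constant Additive Error from Flow Reserves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goemans conjectured that a fractional single-source flow can be made unsplittable at no extra cost while overloading each arc by at most the maximum demand $d_{\max}$. This conjecture and its two-sided relative, due to Morell and Skutella, have both been refuted. The remaining question is whether an error of $O(d_{\max})$ can be achieved at no extra cost.

We prove that it can, on both sides and in polynomial time, whenever the arc values of the fractional flow lie within a constant factor of each other. The acyclic network, the demands and the costs are arbitrary. More generally, it suffices that the flow contains a sufficiently thick subflow of this kind. This covers highly non-uniform flows in butterflies and other regular layered networks. We also show that Goemans' conjecture holds, in its existential form and with its original constant, if only the arcs leaving the source have costs. The general $O(d_{\max})$ question remains open.

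## 1 Introduction

A *single-source unsplittable flow (SSUF) network* consists of a digraph $(V,A)$, a source $s$, and a set $T$ of terminals with demands $d_t>0$. Several terminals may be located at one vertex. We write $T_v$ for the terminals at $v\neq s$, and $d_{\max}=\max_t d_t$. A *fractional flow* is a vector $x\in\mathbb R^A_{\ge0}$ with net inflow $d(T_v)$ at every $v\ne s$. An *unsplittable flow* sends each demand along a single path from $s$. We identify it with its vector $f$ of arc loads.

**Theorem 1.1** (Dinitz, Garg, and Goemans [DGG99]). *For every fractional flow $x$, one can compute in polynomial time an unsplittable flow $f$ with $f(a)\le x(a)+d_{\max}$ for all $a\in A$.*

Goemans conjectured that, for any costs $c\ge 0$, one can also ensure $c^Tf\le c^Tx$. Morell and Skutella [MS22] conjectured that in acyclic networks one can ensure $|f(a)-x(a)|\le d_{\max}$ on all arcs. Swamy, Traub, Vargas Koch, and Zenklusen [STVZ25] showed that the second conjecture implies the first with error $2d_{\max}$. Since then, Rybin has refuted the first (see [GXLL26]), and Bérczi, Liu, Reis, and Tarnawski [BLRT26] have refuted the second. The following weaker form of both is unaffected.

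**Conjecture 1.2.** *There is a constant $\gamma$ such that, for every acyclic SSUF network, fractional flow $x$, and cost vector $c$, there is an unsplittable flow $f$ with*

- $c^Tf\le c^Tx$, *and*
- $|f(a)-x(a)|\le\gamma\, d_{\max}$ *for all* $a\in A$.

We call such an $f$ a *$\gamma$-rounding* of $x$. The cases in which Conjecture 1.2 is known rely on a special topology, such as planarity, or on special demands, such as divisibility. Our results instead make an assumption on the flow.

Throughout, we delete all arcs with $x(a)=0$. Let $x_{\min}$ and $x_{\max}$ be the smallest and largest remaining arc values. The *spread* of $x$ is $x_{\max}/x_{\min}$. Bridges may be contracted beforehand, because their load is the same in every flow. In particular, pendant arcs leading to terminals need not count.

**Theorem 1.3.** *Let $x$ be a fractional flow of spread $\rho$ in an acyclic SSUF network, and let $c\in\mathbb R^A$. Then one can compute in polynomial time an $800\sqrt\rho$-rounding of $x$.*

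The bound does not depend on the size or depth of the network, on the number of terminals, or on $x_{\max}/d_{\max}$. For comparison, the classical grouping of similar demands gives an error of order $\sqrt{x_{\max}d_{\max}}$, even for spread $1$.

The flow $x$ itself does not need to have small spread. Add a vertex $\omega$ and, for every $v\neq s$, an *exit arc* $(v,\omega)$ with $x(v,\omega)=d(T_v)$. This turns $x$ into an $s$-$\omega$ flow. A *reserve of $x$ of thickness $\mu>0$* is an $s$-$\omega$ flow $h$ with $0\le h\le x$ such that

- $h(a)\ge\mu$ for all $a\in A$, and
- on every exit arc, $h$ is either $0$ or at least $\mu$.

The spread of $h$ is measured on $A$ only.

**Theorem 1.4.** *Let $x$ be a fractional flow in an acyclic SSUF network, and let $c\in\mathbb R^A$. Let $h$ be a reserve of $x$ of thickness $\mu$ and spread $\kappa$, and put $\Lambda=\max\{2,\max_{a\in A}x(a)/h(a)\}$. If $\mu\ge32\,d_{\max}\log_2\Lambda$, then one can compute in polynomial time a $2000\sqrt\kappa$-rounding of $x$.*

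Call an acyclic network *balanced* if every vertex other than $s$ either has no outgoing arc or has equal in-degree and out-degree. Examples are butterflies, Beneš networks, and all regular layered digraphs, with the first layer fed from $s$.

**Corollary 1.5.** *In a balanced network, every fractional flow with*
$$x(a)\ \ge\ 32\,d_{\max}\log_2(2x_{\max}/x_{\min})\qquad\forall a\in A$$
*has a $2000$-rounding, which can be computed in polynomial time.*

Thus the error is constant even when the spread is exponential in $x_{\min}/d_{\max}$.

Our last result makes no assumption on the flow and restricts the costs instead. It covers the setting of several capacitated supply points, each with its own price per unit.

**Theorem 1.6.** *Let $x$ be a fractional flow in any SSUF network, and let $c\in\mathbb R^A_{\ge0}$ vanish outside $\delta^+(s)$. Then there is an unsplittable flow $f$ with*

- $c^Tf\le c^Tx$, *and*
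- $f(a)\le x(a)+d_{\max}$ *for all* $a\in A$.

*For integral $x,d,c$, it can be found in pseudo-polynomial time.*

The assumption on the costs cannot be relaxed by even one arc. In Rybin's counterexample, two arcs leaving $s$ and a single further arc have positive cost [GXLL26].

These results fall short of Conjecture 1.2. Theorems 1.3 and 1.4 give no constant bound when very thin and very thick arcs are mixed arbitrarily. This happens, for example, when many terminals are each split between two heavily loaded paths. We have not tried to optimize the constants.

### 1.1 Further related work

Skutella [Sku02] obtained $f\le 2x+d_{\max}$ at no extra cost for all instances. He also proved Goemans' conjecture for demands that divide one another, and Morell and Skutella [MS22] added lower bounds in that case. Traub, Vargas Koch, and Zenklusen [TVZ24] showed that $2$-roundings exist in acyclic planar networks. Majthoub Almoghrabi, Skutella, and Warode [MSW25] obtained $1$-roundings in series-parallel digraphs. Liu and Reis [LR25] proved the Morell–Skutella bound for the weighted chairman assignment problem.

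Two of our ingredients are known. Grouping demands geometrically and rounding each group by flow integrality goes back to Kolliopoulos and Stein [KS02]. The passage from a two-sided rounding to a cost guarantee is that of [STVZ25], which builds on Linhares and Swamy [LS18]. Our contribution is the thinning procedure that connects them. Its pattern of repeated steps with summable relative errors resembles the schedule refinement of Leighton, Maggs, and Rao [LMR94] and the boxing technique of Buchsbaum et al. [BKKRT04].

### 1.2 Organization of the paper

Section 2 develops the thinning procedure. Section 2.1 derives from it a trade-off between additive and relative error, which contains Theorem 1.3. Section 3.1 proves Theorem 1.4 and Corollary 1.5, and Section 3.2 proves Theorem 1.6.

## 2 Our approach

Suppose that we route some of the terminals unsplittably, with loads $F\le x$. Because there is only one source, $r=x-F$ is a fractional flow for the other terminals. If $z$ is an unsplittable flow for those terminals, then
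$$(F+z)-x=z-r. \tag{1}$$
So the cost and the error of the final solution depend only on how $r$ is rounded. We may choose $F$ by a crude method that ignores costs, and its errors leave no trace in the final solution. We use this freedom to make $r$ thin on every arc. The difficulty is to keep $r$ nonnegative along the way.

In this section and in Section 3.1, networks are acyclic and scaled so that $d_{\max}=1$. All arguments use only that demands are *at most* $1$, so they also apply after terminals have been removed.

A *partial flow* is a nonnegative $s$-$\omega$ flow $y$ with $y(v,\omega)\le d(T_v)$ for all $v$. The crude method is the following.

**Lemma 2.1.** *Let $y$ be a partial flow and let $\varepsilon\in(0,1]$. One can compute in polynomial time an unsplittable flow $f$ for a subset of the terminals such that, on all arcs including the exit arcs,*
$$|f(a)-y(a)|\le\varepsilon\, y(a)+\frac2\varepsilon, \qquad\text{and}\qquad f(a)=0\ \text{ if }\ y(a)=0 .$$
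*If $y(v,\omega)=d(T_v)$ for all $v$, then $f$ routes every terminal.*

*Proof.* Decompose $y$ into $s$-$\omega$ paths. Divide the paths that end with $(v,\omega)$ among the terminals in $T_v$, in proportion to their demands. This gives $y=\sum_t y_t$, where for $t\in T_v$ the flow $y_t/d_t$ has value $p_v=y(v,\omega)/d(T_v)\le1$.

Partition the terminals into classes $C_0,C_1,\dots$ as follows. Let $\delta_i$ be the largest demand not yet classified, and let $C_i$ consist of the terminals with demand in $(\delta_i/(1+\varepsilon),\delta_i]$. Then $\delta_i\le(1+\varepsilon)^{-i}$, and hence $\sum_i\delta_i\le(1+\varepsilon)/\varepsilon\le2/\varepsilon$.

Fix a class $C_i$, and put
$$y^i=\sum_{t\in C_i}y_t,\qquad q^i=\sum_{t\in C_i}y_t/d_t .$$
By flow integrality, we can compute an integral $s$-$\omega$ flow $n^i$ with $\lfloor q^i\rfloor\le n^i\le\lceil q^i\rceil$. Since $q^i(v,\omega)=p_v|C_i\cap T_v|$, we have $n^i(v,\omega)\le|C_i\cap T_v|$, with equality if $p_v=1$. We can therefore decompose $n^i$ into unit paths and assign them to distinct terminals of $C_i$. Let $f^i$ be the resulting load vector. Then
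$$\frac{\delta_i}{1+\varepsilon}\,q^i\le y^i\le\delta_i q^i
\qquad\text{and}\qquad
\frac{\delta_i}{1+\varepsilon}\,n^i\le f^i\le\delta_i n^i .$$
Together with $|n^i-q^i|\le1$, this gives
$$(1-\varepsilon)y^i-\delta_i\ \le\ f^i\ \le\ (1+\varepsilon)y^i+\delta_i .$$
Summing over $i$ proves the error bound for $f=\sum_if^i$. If $y(a)=0$, then $q^i(a)=n^i(a)=0$ for all $i$. ∎

Applied once to $x$, Lemma 2.1 has an error of order $\sqrt{x_{\max}}$. Algorithm 1 instead uses it repeatedly to remove about half of the remaining flow.

> **Algorithm 1: Thinning a fractional flow $x$.**
>
> 1. Set $r_0=x$ and $j=0$. Write $m_j=2^{-j}x_{\min}$.
> 2. While $m_j\ge2^{11}$:
>    - Choose a rational $\varepsilon_j\in[2/\sqrt{m_j},\,4/\sqrt{m_j}]$.
>    - Apply Lemma 2.1 to the partial flow $r_j/2$ with parameter $\varepsilon_j$, obtaining $f_j$.
>    - Fix the paths of $f_j$, remove their terminals, set $r_{j+1}=r_j-f_j$, and increase $j$ by one.
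> 3. Return $r=r_j$.

**Lemma 2.2.** *Algorithm 1 runs in polynomial time. Its output $r$ is a fractional flow for the remaining terminals, $x-r$ is an unsplittable flow for the removed terminals, and*
$$r(a)\le2^{12}\,\frac{x(a)}{x_{\min}}\qquad\forall a\in A .$$

*Proof.* Let $J$ be the number of iterations. Since $x_{\min}\le|T|$, we have $J=O(\log|T|)$. The numbers $m_j$ halve in each iteration, and $m_j\ge2^{11}$ for $j<J$. Hence
$$\sum_{j<J}\frac6{\sqrt{m_j}}\ \le\ \frac{6}{\sqrt{2^{11}}}\cdot\frac1{1-2^{-1/2}}\ <\ \frac12 . \tag{2}$$

We show by induction on $j\le J$ that, for every $a\in A$,
$$r_j(a)=2^{-j}x(a)\prod_{i<j}\bigl(1+\eta_i(a)\bigr)\qquad\text{with}\qquad|\eta_i(a)|\le\frac{6}{\sqrt{m_i}} . \tag{3}$$
This is clear for $j=0$. Suppose it holds for some $j<J$. By (2), the product in (3) lies in $[1/2,2]$, so $r_j(a)\ge m_j/2>0$ for all $a\in A$.

The vector $r_j$ arises from $x$ by subtracting the paths of the removed terminals. It therefore has the correct net inflows for the remaining terminals. Being nonnegative, it is a fractional flow for them, and Lemma 2.1 applies to $r_j/2$. We obtain $r_{j+1}(a)=\tfrac12r_j(a)\,(1+\eta_j(a))$, where
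$$|\eta_j(a)|\ \le\ \varepsilon_j+\frac4{\varepsilon_j\,r_j(a)}\ \le\ \varepsilon_j+\frac8{\varepsilon_jm_j}\ \le\ \frac6{\sqrt{m_j}} .$$
The last inequality holds with equality at both ends of the range allowed for $\varepsilon_j$, and in between by convexity. This proves (3).

In particular, $r=r_J$ is nonnegative and hence a fractional flow for the remaining terminals. Finally, $m_J<2^{11}$ gives
$$r(a)\ \le\ 2\cdot2^{-J}x(a)\ =\ 2m_J\,\frac{x(a)}{x_{\min}}\ \le\ 2^{12}\,\frac{x(a)}{x_{\min}} .\qquad ∎$$

Costs enter only when the thin remainder is rounded. The next lemma applies the method of [STVZ25] to Lemma 2.1. We include the proof because our error bound depends on the point being rounded.

**Lemma 2.3.** *Let $r$ be a fractional flow, $c\in\mathbb R^A$, and $\varepsilon\in(0,1/2]$. One can compute in polynomial time an unsplittable flow $z$ with*

- $c^Tz\le c^Tr$, *and*
- $|z(a)-r(a)|\le4\varepsilon\,r(a)+8/\varepsilon$ *for all* $a\in A$.

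*Proof.* Put $b(a)=2\varepsilon r(a)+4/\varepsilon$. Let $y^*$ minimize $c^Ty$ over all fractional flows $y$ with $|y-r|\le b$, where absolute values and inequalities are taken arc by arc. Apply Lemma 2.1 to $y^*$. This gives an unsplittable flow $z$ for all terminals with
$$|z-y^*|\ \le\ \varepsilon(r+b)+\frac2\varepsilon\ =\ \frac b2+\varepsilon b\ \le\ b .$$
Thus $|z-r|\le2b$, which is the claimed error bound.

For the cost, consider $y_\theta=y^*+\theta(r-z)$ for small $\theta>0$. It has the correct net inflows. It is nonnegative because $z$ vanishes wherever $y^*$ does. Moreover,
$$r-y_\theta=(1-\theta)(r-y^*)+\theta(z-y^*),$$
so $|r-y_\theta|\le b$. By optimality of $y^*$, we have $c^Ty_\theta\ge c^Ty^*$, that is, $c^Tz\le c^Tr$. ∎

### 2.1 Trading additive against relative error

**Theorem 2.4.** *Let $x$ be a fractional flow in an acyclic SSUF network, let $c\in\mathbb R^A$, and let $\varepsilon\in(0,1/2]$. One can compute in polynomial time an unsplittable flow $f$ with*

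- $c^Tf\le c^Tx$, *and*
- $|f(a)-x(a)|\le\Bigl(2^{14}\,\varepsilon\,\dfrac{x(a)}{x_{\min}}+\dfrac8\varepsilon\Bigr)d_{\max}$ *for all* $a\in A$.

*Proof.* Run Algorithm 1 to obtain $r$, and apply Lemma 2.3 to $r$ to obtain $z$. Then $f=(x-r)+z$ is an unsplittable flow for all terminals. By (1), $f-x=z-r$. Both claims now follow from Lemmas 2.2 and 2.3. ∎

*Proof of Theorem 1.3.* Take $\varepsilon=1/\lceil64\sqrt\rho\,\rceil$ in Theorem 2.4. The error is at most
$$\bigl(256\sqrt\rho+8(64\sqrt\rho+1)\bigr)d_{\max}\ \le\ 800\sqrt\rho\;d_{\max}.\qquad ∎$$

The choice $\varepsilon=1/2$ gives a statement that does not involve the spread.

**Corollary 2.5.** *If $x_{\min}\ge B\,d_{\max}$, then one can compute in polynomial time an unsplittable flow $f$ with $c^Tf\le c^Tx$ and $|f(a)-x(a)|\le 2^{14}x(a)/B$ for all $a\in A$.*

This relative error of $O(1/B)$ is the one that Conjecture 1.2 would give for such flows. Lemma 2.3 alone gives $O(1/\sqrt B)$.

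## 3 Applications

### 3.1 Implications for flows with a reserve

We route the flow in excess of the reserve in logarithmically many rounds. Each round uses up a constant amount of the reserve's thickness. What is left at the end has about the spread of the reserve, so Theorem 1.3 applies to it.

*Proof of Theorem 1.4.* Recall that $d_{\max}=1$. Put
$$J=\lceil\log_{4/3}\Lambda\rceil\qquad\text{and}\qquad\lambda_j=1-\frac{4j}{\mu} .$$
Since $\Lambda\ge2$, we have $J\le4\log_2\Lambda$. The assumption on $\mu$ therefore gives $\mu\ge32$ and $\lambda_j\ge1/2$ for all $j\le J$.

We construct $r_0=x,r_1,\dots,r_J$, each obtained from its predecessor by routing and removing some terminals. We maintain that
$$g_j:=r_j-\lambda_jh\ \ge\ 0\quad\text{on all arcs, including the exit arcs.} \tag{4}$$
This holds for $j=0$ because $h\le x$.

Suppose that (4) holds for some $j<J$. Then $r_j$ is a fractional flow for the remaining terminals. Moreover, $g_j$ is an $s$-$\omega$ flow with $0\le g_j\le r_j$, so $g_j/2$ is a partial flow for them. Apply Lemma 2.1 to $g_j/2$ with $\varepsilon=1/2$. We obtain an unsplittable flow $f_j$ for some of the remaining terminals with
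$$\tfrac14g_j-4\ \le\ f_j\ \le\ \tfrac34g_j+4 .$$
Remove these terminals and set $r_{j+1}=r_j-f_j$. Then
$$g_{j+1}=g_j-f_j+\frac4\mu h .$$

On an arc with $h(a)\ge\mu$, we have $4\le4h(a)/\mu$, and hence
$$0\ \le\ g_{j+1}(a)\ \le\ \frac34\,g_j(a)+\frac8\mu\,h(a). \tag{5}$$
Every other arc is an exit arc $(v,\omega)$ on which $h$ vanishes. There, $g_{j+1}$ equals the demand remaining at $v$, which is nonnegative. So (4) is preserved.

For $a\in A$, we have $g_0(a)\le\Lambda h(a)$. Iterating (5) yields
$$g_J(a)\ \le\ \Bigl(\bigl(\tfrac34\bigr)^J\Lambda+\frac{32}\mu\Bigr)h(a)\ \le\ 2h(a).$$
Consequently, $h/2\le r_J\le3h$ on $A$, and $r_J$ has spread at most $6\kappa$.

Theorem 1.3, applied to $r_J$, gives an unsplittable flow $z$ for the remaining terminals with $c^Tz\le c^Tr_J$ and
$$|z-r_J|\ \le\ 800\sqrt{6\kappa}\ \le\ 2000\sqrt\kappa .$$
By (1), $(x-r_J)+z$ is the required rounding. The number of rounds is polynomial in the input size. ∎

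*Proof of Corollary 1.5.* Set $h(a)=x_{\min}$ for all $a\in A$. At each vertex $v$ without outgoing arcs in $A$, put
$$h(v,\omega)=|\delta^-(v)|\,x_{\min}\ \le\ x(\delta^-(v))=d(T_v).$$
On all other exit arcs, put $h=0$. As the network is balanced, $h$ is an $s$-$\omega$ flow. It is a reserve of thickness $x_{\min}$ and spread $1$, and $\Lambda\le2x_{\max}/x_{\min}$. Theorem 1.4 applies. ∎

Our cost vectors may have arbitrary signs. By separation, under the assumptions of Theorem 1.3 or 1.4, the flow $x$ is therefore a convex combination of unsplittable flows that all satisfy the stated error bound.

### 3.2 Costs at the source

Here we use Theorem 1.1 as a black box. If many copies of an instance share their source arcs, then they also share the permitted overload on these arcs. Its cost per copy then tends to zero.

*Proof of Theorem 1.6.* Cancel all flow on cycles and delete the arcs without flow. This increases neither the cost nor any load, and afterwards no arc enters $s$.

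For $N\ge1$, construct a network as follows.

- Take $N$ disjoint copies of the network without $s$, each with its own terminals and its own copy of $x$. Add one common source $s$.
- For each original arc $a=(s,v)$, add a vertex $w_a$ and an arc $(s,w_a)$ with flow $Nx(a)$.
- Join $w_a$ to each of the $N$ copies of $v$ by an arc with flow $x(a)$.

This defines a fractional flow, and the maximum demand is still $d_{\max}$. Apply Theorem 1.1 to it.

A path from $s$ to a terminal in copy $i$ passes through one vertex $w_a$, enters copy $i$, and stays there. Identifying the arc from $w_a$ into copy $i$ with $a$, we obtain unsplittable flows $f^1,\dots,f^N$ in the original network. Each satisfies $f^i(a)\le x(a)+d_{\max}$ for all $a\in A$. The guarantee on the shared arcs $(s,w_a)$ says that
$$\sum_{i=1}^Nf^i(a)\ \le\ Nx(a)+d_{\max}\qquad\forall a\in\delta^+(s).$$
Since $c$ is nonnegative and vanishes outside $\delta^+(s)$, it follows that
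$$\min_i\,c^Tf^i\ \le\ c^Tx+\frac{d_{\max}\|c\|_1}N .$$

The original network has only finitely many unsplittable flows. So for large enough $N$, the cheapest $f^i$ has cost at most $c^Tx$. If $x,d,c$ are integral, then all these costs are integers, and $N=d_{\max}\|c\|_1+1$ suffices. ∎
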